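# Where Nested Dissection Is Unavoidable

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that nested dissection is an optimal solver on every planar graph, and on every graph that excludes a fixed minor. For each such graph $G$ on $n$ vertices and each $\eta>0$, it solves positive definite systems with pattern $G$ within a factor $O(n^\eta)$ of the time taken by any real-arithmetic algorithm whose time bound does not depend on the matrix entries. The competing algorithm may be tailored to $G$, may be randomized and iterative, and may have constant relative error. Earlier optimality theorems compared nested dissection only with other elimination orderings. The same lower bound holds for computing one effective resistance exactly.

We also study how much nested dissection a well-shaped truss needs. For a 3-dimensional truss with $n$ vertices, made of $k$ convex pieces of bounded aspect ratio, we give a solver that takes time about $n+k^{2\omega/3}$, where $\omega$ is the matrix multiplication exponent. This improves the $O(k^{1/3}n^{5/3})$ bound of Kyng, Peng, Schwieterman and Zhang. In the plane our solver takes time about $n+k^{\omega/2}$, and we prove a matching lower bound.

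## 1 Introduction

Two families of methods solve the positive semidefinite systems that come from meshes. Nested dissection [Geo73, LRT79] eliminates unknowns in an order given by recursive separators, and needs only the nonzero pattern. It takes about $n^{\omega/2}$ operations on planar meshes, and about $n^{2\omega/3}$ on well-shaped tetrahedral meshes [MT90]. Preconditioned iteration also uses the entries. For graph Laplacians it takes nearly-linear time, whatever the weights are [ST14].

Preconditioners for trusses have needed further assumptions. Daitch and Spielman [DS07] require a stiffly-connected planar mesh with bounded shapes, lengths and stiffness coefficients. Kyng, Peng, Schwieterman and Zhang [KPSZ18] require similar local bounds in three dimensions, and a decomposition into few convex pieces. They ask whether restrictions of this kind are necessary.

Behind this lies a more basic question: if only the mesh is known, can any method beat nested dissection? For planar meshes we show that none can, and this holds for each mesh separately.

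**Theorem 1.1 (Informal statement).** *On every planar graph $G$, nested dissection is within $n^{o(1)}$ of the fastest algorithm for positive definite systems with pattern $G$, exact or approximate.*

For trusses, we show that nested dissection is needed only on a problem whose size is about the number of convex pieces. In the plane this remaining cost cannot be removed.

**Theorem 1.2 (Informal statement).** *Consider well-shaped trusses with $n$ vertices, formed from $k$ convex pieces of bounded aspect ratio. In the plane, the complexity of solving their linear systems is $n+k^{\omega/2}$, up to subpolynomial factors. In three dimensions it lies between $n+k^{\omega/2}$ and $n+k^{2\omega/3}$.*

The pieces may touch in any way, including at single vertices or along edges. With the recently announced bound $\omega\le 9/4$ [Ope26], the 3-dimensional running time is about $n+k^{3/2}$.

Our lower bounds assume no conjecture, but they are stated in terms of $\omega$ and are superlinear only if $\omega>2$. A manuscript announcing $\omega=9/4$ is cited in [CMZ26]. We have not seen it, and nothing below depends on it.

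The lower bounds concern real-arithmetic algorithms whose time bounds do not involve the condition number. The running times of [LRT79, DS07, KPSZ18] are all of this form. We prove nothing about bit complexity, or about algorithms that pay for the logarithm of the condition number. We also do not close the gap between $\omega/2$ and $2\omega/3$ in three dimensions.

### 1.1 Related Works

| Result | Input | Time |
|---|---|---|
| [LRT79] | planar pattern | $O(n^{\omega/2})$ |
| [MT90] | 3-D mesh, bounded aspect ratios | $O(n^{2\omega/3})$ |
| [DS07] | 2-D edge-simple, stiffly-connected truss | $\widetilde O(n^{5/4})$ |
| [KPSZ18] | 3-D edge-simple truss, $k$ pieces | $O(k^{1/3}n^{5/3})$ |
| Theorem 3.1 | each minor-free pattern | nested dissection is optimal |
| Theorem 3.3 | $d$-D edge-simple truss, $k$ pieces | $\widetilde O(n+k^{\omega(d-1)/d})$ |
| Theorem 3.4 | the same class | $\Omega(n+k^{\omega/2})$ |

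*Table 1: We omit factors $\log(1/\epsilon)$ and arbitrarily small additions to $\omega$. Fast matrix multiplication improves the bound of [KPSZ18], but its exponent of $n$ stays at least $4/3$.*

Classical lower bounds for nested dissection apply to Gaussian elimination. On the square grid, every elimination ordering needs $\Omega(n^{3/2})$ multiplications [Geo73, HMR73]. On each bounded-degree graph, nested dissection is within a polylogarithmic factor of the best ordering [AKR93]. These results do not constrain iterative methods or fast matrix multiplication.

Kyng and Zhang [KZ17] reduce general linear systems to non-planar trusses, and Augenstein [Aug26] reduces them to Maxwell's equations. Bafna and Vyas [BV21] reduce rank computation to approximate solving. These reductions assume that some linear system or rank problem is hard.

Many problems of linear algebra are as hard as matrix multiplication [BKL91]. The closest result to our lower bounds is due to Andrews [And22], building on Andrews and Forbes [AF22]: every nonzero polynomial in a determinantal ideal is that hard. Lemma 3.6 is a direct-sum version of his theorem for the determinant, and its proof follows the same plan.

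Our truss solver is a two-level method. Its coarse space follows generalized finite element and spectral Schwarz methods [BL11, SDH+14]. Comparing elasticity with a Laplacian through Korn's inequality goes back to [AG78].

### 1.2 Organization of the Remaining Paper

Section 2 fixes the definitions and the model of computation. Section 3 states the theorems and derives them from six lemmas. Sections 4, 5 and 6 prove the lemmas behind the lower bounds. Section 7 constructs the coarse space, and Section 8 analyzes nested dissection.

## 2 Preliminaries

The notation $\widetilde O$ hides powers of $\log n$. Constants may depend on $\eta$, on an excluded minor, and on the shape bounds of a mesh.

### 2.1 Trusses

Let $d\in\{2,3\}$. A *truss* is a simplicial complex of $d$-simplices in $\mathbb R^d$, with vertex positions $p_a$ and a stiffness coefficient $\gamma_{ab}>0$ on each edge, or *bar*. Its stiffness matrix $A$ is given by
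$$u^\top Au=\sum_{ab}\frac{\gamma_{ab}}{\|p_a-p_b\|^3}\,\big((p_a-p_b)^\top(u_a-u_b)\big)^2 .$$

As in [KPSZ18], a truss is *edge-simple* if the aspect ratios of its simplices are bounded, and its edge lengths and stiffness coefficients are bounded above and below. It *has $k$ pieces* if its simplices are given with a partition into $k$ sets, each having a convex union of bounded aspect ratio.

A *rigid motion* means an infinitesimal one. If the simplices are connected through shared facets, then rigid motions are the only displacements of zero energy. The mesh is *stiffly-connected* if the simplices are connected in this way, and so are the simplices around each vertex.

We write $\varepsilon(u)$ for the symmetric part of $\nabla u$, and use the following form of the Korn and Poincaré inequalities.

**Theorem 2.1 ([KO88]).** *Let $D\subset\mathbb R^d$ be convex, with diameter $O(s)$, and suppose it contains a ball of radius $\Omega(s)$. For every $u\in H^1(D)^d$ there is a rigid motion $r$ with*
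$$\int_D|\nabla(u-r)|^2+s^{-2}|u-r|^2=O\Big(\int_D|\varepsilon(u)|^2\Big).$$

### 2.2 Graphs

A symmetric matrix has *pattern* $G$ if its off-diagonal nonzeros lie on edges of $G$. We write $L_w$ for the Laplacian with edge weights $w$. The *tree polynomial* $\tau_G(w)$ is the sum, over spanning trees, of the product of their weights.

A *dissection* of $G$ is a forest of *regions* whose roots are the components of $G$. Each region $U$ has a nonempty separator $S_U\subseteq U$, and its children are the components of $G[U\setminus S_U]$.

**Definition 2.2.** The *grid packing value* $\Gamma(G)$ is the maximum of $\sum_i\ell_i^{\,\omega}$ over all families of vertex-disjoint subgraphs in which the $i$th subgraph has an $\ell_i\times\ell_i$ grid minor. Single vertices are allowed, so $\Gamma(G)\ge n$.

**Theorem 2.3.** *Fix a graph $H$.*

1. *An $H$-minor-free graph on $n$ vertices has $O(n)$ edges [Mad67].*
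2. *An $H$-minor-free graph of treewidth $t$ has a grid minor of side $\Omega(t)$ [DH08].*
3. *For a graph with $m$ edges and treewidth $t$, a tree decomposition of width $O(t\log^3n)$ can be found with high probability in time $m^{1+o(1)}$ [BGS21].*
4. *Take $N$ interior-disjoint balls in $\mathbb R^d$ and a constant $\alpha$. Join two balls if each meets the $\alpha$-dilate of the other. In randomized linear time one can find $O(N^{(d-1)/d})$ balls whose removal leaves components with at most $\theta N$ balls, for a constant $\theta<1$ [MTTV98].*

### 2.3 Solving Linear Systems

For a positive semidefinite $A$ and $f\in\operatorname{im}A$, a vector $x$ has *accuracy* $\epsilon$ if $\|x-A^\dagger f\|_A\le\epsilon\|A^\dagger f\|_A$. The *compliance* is
$$c=f^\top A^\dagger f=\sup_z\,\big(2f^\top z-z^\top Az\big).\tag{1}$$
If $x$ has accuracy $1/2$, then $f^\top x\in[c/2,\,3c/2]$ by Cauchy–Schwarz.

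An *algorithm* may use $+,-,\times,\div$ on real numbers, real constants, sign tests and random bits. It must be correct on each input with probability at least $2/3$. Its *time* $T$ is the worst-case number of these steps, including reading the input. The worst case is over all numerical inputs and all random choices. Square roots are not allowed, and elimination in $LDL^\top$ form does not need them. A truss solver receives the mesh, the positions, the matrix and the load $f$.

Fix the combinatorial part of the input. Fixing also the random bits and the outcomes of the tests leaves a straight-line program. This gives the only property of the model that our lower bounds use.

**Fact 2.4.** *An algorithm with time $T$ yields a finite list of straight-line programs of length at most $T$. On every input, at least one of them runs without dividing by zero and gives a correct answer.*

We also use fast solvers for symmetric diagonally dominant (SDD) matrices.

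**Theorem 2.5 ([ST14, KS16]).** *Let $B$ be a positive definite SDD matrix with $m$ nonzeros. In time $m\log^{O(1)}(m/\delta)$ one can build a symmetric linear operator $Z$, applicable in the same time, such that $\frac12B^{-1}\preceq Z\preceq\frac32B^{-1}$ with probability at least $1-\delta$.*

### 2.4 Polynomials and Tensors

Polynomials have complex coefficients. Let $C(g)$ be the least number of multiplications that compute $g$ when affine combinations are free. Let $\underline C(g)$ be the least $T$ such that $g$ is a coefficientwise limit of polynomials with $C\le T$. These polynomials have degree at most $2^T$. The condition $\underline C(g)\le T$ is preserved by limits, scaling and affine substitution. For $F\neq0$, define
$$\mu(F)=\min\{\underline C(g): g\ne0,\ F\text{ divides }g\}.$$

**Lemma 2.6.** *We have $\mu(F')\le\mu(F)$ in each of the following cases.*

1. *$F'$ divides $F$.*
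2. *$F'$ is the lowest nonzero coefficient in $t$ of $F(\phi_t(y))$, where $\phi_t$ is an affine map whose coefficients are Laurent polynomials in $t$.*

*Proof.* The first case is immediate. For the second, let $g=Fh$ attain $\mu(F)$, and choose $v$ with $h(\phi_1(0)+v)\neq0$. The lowest nonzero coefficient in $s$ of $g(\phi_t(y)+sv)$ has the form $F(\phi_t(y))\,h_1(y,t)$. The lowest nonzero coefficient of this in $t$ is a multiple of $F'$. Each of the two steps takes a limit of scaled polynomials with $\underline C\le\mu(F)$. ∎

The *rank* of a trilinear form is the least number of products of three linear forms, one in each group of variables, that sum to it. Its *border rank* is the least $R$ such that it is a limit of forms of rank at most $R$.

**Theorem 2.7 (Schönhage [Sch81]).** *Let $X_i,Y_i,Z_i$ be $m_i\times m_i$ matrices of distinct variables, with $m_i\ge2$. Then $\sum_i\operatorname{tr}(Z_iX_iY_i)$ has border rank at least $\sum_im_i^\omega$.*

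## 3 Overview

Our first main result determines the complexity of each minor-free pattern.

**Theorem 3.1.** *Let $G$ be a connected graph on $n$ vertices.*

1. *Every algorithm that solves positive definite systems with pattern $G$ to accuracy $1/2$ takes time $\Omega(\Gamma(G))$.*
2. *Fix $H$ and $\eta>0$. If $G$ is $H$-minor-free, nested dissection solves these systems exactly in time $O(\Gamma(G)\,n^\eta)$, including the time to find the separators.*

For example, the lower bound is $\Omega(n^{\omega/2})$ on the square grid. It is $\Omega(n\ell^{\omega-2})$ on a grid strip of width $\ell\le\sqrt n$.

Laplacians escape this bound only because their solvers are approximate.

**Theorem 3.2.** *Let $G$ be 2-connected and let $e$ be an edge. Every algorithm that computes the effective resistance across $e$ exactly, for all positive weights, takes time $\Omega(\Gamma(G))$.*

Our second main result concerns trusses.

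**Theorem 3.3.** *Fix $d\in\{2,3\}$ and $\eta>0$. A linear system in an edge-simple truss with $n$ vertices and $k$ pieces can be solved to accuracy $\epsilon\le1/2$, with high probability, in time*
$$\widetilde O\Big(k^{\omega(d-1)/d+\eta}+\big(n+k^{2(d-1)/d}\big)\log(1/\epsilon)\Big).$$

**Theorem 3.4.** *Let $d\in\{2,3\}$, $k\le n$ and $\epsilon=1/2$.*

1. *Every solver for edge-simple trusses with at most $n$ vertices and at most $k$ pieces takes time $\Omega(n+k^{\omega/2})$.*
2. *If the stiffness coefficients are unrestricted, every solver takes time $\Omega(n^{\omega/2})$. This holds even for convex, stiffly-connected meshes with bounded edge lengths and well-shaped simplices.*

Thus, if $\omega>2$, a nearly-linear time truss solver can neither allow arbitrarily many hinges nor allow arbitrary stiffness coefficients.

### 3.1 Main Ideas

The compliance tends to infinity as a matrix approaches a singular one. Even a rough estimate of it must therefore have a pole. An algorithm has only finitely many execution paths, so one of its denominators is a multiple of the determinant. This argument does not apply to approximate Laplacian solvers, because $\tau_G$ has no zeros at positive weights.

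We then treat that denominator as a polynomial, and evaluate it far from the legal inputs. On a grid we choose weights that turn the Laplacian into the wave operator. Its kernel is large, and to first order the grid behaves like a dense matrix on that kernel. Each grid minor thus contributes one dense determinant. Schönhage's inequality adds up their costs, and the total matches the cost of nested dissection.

For the algorithm, Korn's inequality says that a displacement of low energy is locally close to a rigid motion on each piece. We cover the truss by $O(k\log n)$ patches, each meeting $O(1)$ pieces. A constant number of vectors per patch then captures everything that an SDD preconditioner misses.

### 3.2 Key Lemmas

The first lemma passes from an algorithm to a polynomial. Its parameter $\delta$ is needed only for part 2 of Theorem 3.4.

**Lemma 3.5 (Poles).** *Let $F$ be an irreducible polynomial on $\mathbb C^N$. Let $\Omega\subseteq\mathbb R^N$ be open, and let $\Sigma\subseteq\overline\Omega$ be Zariski dense in $\{F=0\}$. Let $c(y,\delta)>0$ be defined on $\Omega\times(0,1)$, and suppose that:*

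1. *for each $y\in\Omega$, $c(y,\delta)$ tends to a limit $c(y)\in(0,\infty)$ as $\delta\to0$;*
2. *$c(y)\to\infty$ whenever $y$ tends to a point of $\Sigma$.*

*If an algorithm with time $T$ estimates $c(y,\delta)$ from $(y,\delta)$ with relative error at most $1/2$, then $\mu(F)\le3T$.*

**Lemma 3.6 (Dense blocks).** *Let $M_i$ be $3m_i\times3m_i$ matrices of distinct variables, with $m_i\ge2$. Then $\mu\big(\prod_i\det M_i\big)\ge\frac16\sum_im_i^\omega$.*

**Lemma 3.7 (Grid minors).** *For every connected graph, $\Gamma(G)=O(n+\mu(\tau_G))$.*

**Lemma 3.8 (Hard trusses).** *For each $m\ge2$ and $d\in\{2,3\}$ there are two families of trusses with $\Theta(m^2)$ vertices and a fixed load. Each is indexed by an $m\times m$ matrix $Y$ and by $\delta\in(0,1)$. The positions and the matrix can be computed from $(Y,\delta)$ in $O(m^2)$ operations, and the compliance satisfies the hypotheses of Lemma 3.5 with $F=\det Y$. The first family is edge-simple. The second is as described in part 2 of Theorem 3.4.*

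The last two lemmas give the algorithms.

**Lemma 3.9 (Coarse space).** *Let $A$ come from an edge-simple truss with $k$ pieces. In time $\widetilde O(n)$ we can compute, with high probability, a positive definite SDD matrix $B$ and a matrix $\Phi$ with $O(k\log n)$ columns. Both have $O(n)$ nonzeros, and:*

1. *$A\preceq O(1)B$;*
2. *every $u$ can be written as $w+\Phi y$ with $\|w\|_B=O(\|u\|_A)$;*
3. *$A_0=\Phi^\top A\Phi$ has a pattern of bounded degree. Within the same time we can compute $A_0$ and a dissection of its pattern with depth $O(\log n)$ and $|S_U|=O(|U|^{(d-1)/d})$.*

**Lemma 3.10 (Nested dissection).** *Let $G$ be $H$-minor-free or of bounded degree, and take a dissection of depth $O(\log n)$. A positive semidefinite matrix with pattern $G$ can be factored in time $\widetilde O(\sum_U|S_U|^{\omega+\eta})$. A symmetric generalized inverse can then be applied in time $\widetilde O(\sum_U|S_U|^2)$.*

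### 3.3 Proving the Main Results for Graphs

*Proof of Theorem 3.1.* For part 1, let $A=(a_{ij})$ be the symmetric matrix with one variable for each vertex and each edge of $G$. Put $F=\det A$.

We first check that $F$ is irreducible. It has degree one in each $a_{ii}$, so a factorization divides the diagonal variables between the two factors. A factor with no diagonal variable divides the coefficient of $\prod_i a_{ii}$, which is $1$. Otherwise some edge $ij$ joins the two classes. Set the other diagonal variables to $1$ and the other off-diagonal variables to $0$. This factors $a_{ii}a_{jj}-a_{ij}^2$ with $a_{ii}$ and $a_{jj}$ in different factors, which is impossible.

Let $\Omega$ consist of the positive definite matrices with pattern $G$. Let $\Sigma$ consist of the singular ones that become positive definite when the first row and column are deleted. On $\Sigma$, the entry $a_{11}$ is a rational function of the other entries, and these range over an open set. So the Zariski closure of $\Sigma$ is a hypersurface, and it equals $\{F=0\}$.

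Take $f=e_1$. The compliance is the reciprocal of the Schur complement onto the first coordinate, so it tends to infinity at $\Sigma$. Lemma 3.5 gives $\mu(F)\le3T$.

By the matrix-tree theorem, substituting $A=L_w+e_1e_1^\top$ turns $F$ into $\tau_G$. Lemma 2.6 gives $\mu(\tau_G)\le3T$. Since $T\ge n$, Lemma 3.7 gives $\Gamma(G)=O(T)$.

For part 2, apply Theorem 2.3(3) to each region $U$, keeping the best of $O(\log n)$ trials. Every tree decomposition has a bag whose removal leaves components with at most half of the vertices. Let $S_U$ be such a bag. The resulting dissection has depth $O(\log n)$ and is found in time $n^{1+o(1)}$.

By Theorem 2.3(2), $|S_U|=\widetilde O(\ell_U)$, where $\ell_U$ is the side of the largest grid minor of $G[U]$. Regions of equal depth are disjoint, so $\sum_U|S_U|^\omega=\widetilde O(\Gamma(G))$. Now apply Lemma 3.10 with $\eta/2$. ∎

*Proof of Theorem 3.2.* The polynomial $\tau_G$ is homogeneous and has degree one in each weight. A nontrivial factorization would split the edges into two nonempty classes, with every spanning tree having the same number of edges in the first class. Two edges from different classes lie on a common cycle, so they can be exchanged in some spanning tree. This changes the number. Hence $\tau_G$ is irreducible.

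The effective resistance is $(\partial_e\tau_G)/\tau_G$. As in Section 4.1, each program of Fact 2.4 that is ever correct computes a quotient $p/q$ with $q\ne0$ and $C(q)\le3T$. The product of the polynomials $p\tau_G-q\,\partial_e\tau_G$ vanishes at all positive weights, so one of them is zero.

Since $\partial_e\tau_G$ is nonzero and has lower degree than $\tau_G$, it follows that $\tau_G$ divides $q$. Apply Lemma 3.7. ∎

### 3.4 Proving the Main Results for Trusses

*Proof of Theorem 3.4.* Run the solver on a family from Lemma 3.8 and output $f^\top x$. Lemmas 3.5, 2.6 and 3.6 give
$$3\big(T+O(m^2)\big)\ \ge\ \mu(\det Y)\ \ge\ \tfrac16\lfloor m/3\rfloor^\omega\qquad(m\ge6).$$
The input has size $\Omega(m^2)$, so $T=\Omega(m^\omega)$.

For part 1, regard each simplex of the first family as a piece, and take $m=\Theta(\sqrt k)$. The term $n$ is the cost of reading one large convex piece. For part 2, use the second family with $m=\Theta(\sqrt n)$. ∎

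> **Algorithm 1:** CoarseTrussSolver$(A,f,\epsilon)$
>
> 1. Compute $B$, $\Phi$ and $A_0$ by Lemma 3.9.
> 2. Build $Z$ from $B$ by Theorem 2.5.
> 3. Factor $A_0$ by Lemma 3.10, obtaining a generalized inverse $A_0^-$.
> 4. Run $O(\log(1/\epsilon))$ steps of Richardson iteration with the preconditioner $M=Z+\Phi A_0^-\Phi^\top$.

*Proof of Theorem 3.3.* Let $f\in\operatorname{im}A$ have compliance $c$. If $A_0y=0$ then $A\Phi y=0$, so $\Phi^\top f\in\operatorname{im}A_0$.

By (1) and $A\preceq O(1)B$, we have $f^\top B^{-1}f=O(c)$. Restricting the supremum in (1) to the image of $\Phi$ gives $f^\top\Phi A_0^-\Phi^\top f\le c$. Hence $f^\top Mf=O(c)$.

Conversely, write $A^\dagger f=w+\Phi y$ as in Lemma 3.9. Both $\|w\|_B$ and $\|\Phi y\|_A$ are $O(\sqrt c)$. By Cauchy–Schwarz,
$$c=f^\top w+f^\top\Phi y\le\|f\|_{B^{-1}}\|w\|_B+\|\Phi^\top f\|_{A_0^-}\|\Phi y\|_A=O\Big(\sqrt{c\,f^\top Mf}\Big).$$
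So $M$ and $A^\dagger$ agree on $\operatorname{im}A$ up to constant factors. With a suitable constant step size, each Richardson step reduces the error in the $A$-norm by a constant factor.

For $\beta\ge2$ we have $\beta(d-1)/d\ge1$. Summing over disjoint regions at each depth gives $\sum_U|S_U|^\beta=\widetilde O(k^{\beta(d-1)/d})$. The running time follows from Lemma 3.10. ∎

## 4 Multiples of Determinants

### 4.1 From Algorithms to Polynomials (Proof of Lemma 3.5)

Take the programs of Fact 2.4, and discard those that are never correct. Represent each intermediate value by a numerator and a denominator. Each operation costs at most three multiplications.

A program thus gives nonzero polynomials $p,q$ in $(y,\delta)$ with $C(q)\le3T$. Wherever it runs without dividing by zero, $q$ is nonzero and the output is $p/q$. Write
$$p=\delta^ap_0(y)+O(\delta^{a+1}),\qquad q=\delta^bq_0(y)+O(\delta^{b+1}),$$
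with $p_0,q_0\ne0$. Then $\underline C(q_0)\le3T$.

Let $\Omega'$ be the dense subset of $\Omega$ on which none of the finitely many $p_0,q_0$ vanishes. For $y\in\Omega'$, one program is correct along a sequence $\delta\to0$. Since $0<c(y)<\infty$, that program has $a=b$ and $p_0(y)/q_0(y)\ge c(y)/2$.

Let $y$ tend to $y^*\in\Sigma$ within $\Omega'$, and pass to a subsequence that uses a single program. Then $p_0/q_0\to\infty$, so $q_0(y^*)=0$.

The product of all the $q_0$ therefore vanishes on $\Sigma$, and hence on $\{F=0\}$. By the Nullstellensatz and irreducibility, $F$ divides one of them. ∎

### 4.2 Dense Blocks (Proof of Lemma 3.6)

**Claim 4.1.** *If $C(g)\le T$, the cubic homogeneous part of $g$ is a sum of $T$ products of three linear forms.*

*Proof.* Let the multiplications be $u_jv_j$. Subtracting constants from $u_j$ and $v_j$ changes the product by an affine combination of them. So we may assume that they have no constant terms.

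Let superscripts denote homogeneous parts, and put $q_j=u_j^{(1)}v_j^{(1)}$. The quadratic part of every computed polynomial lies in the span of the $q_j$. The cubic part of $u_jv_j$ is $u_j^{(1)}v_j^{(2)}+u_j^{(2)}v_j^{(1)}$. Hence the cubic part of $g$ equals $\sum_jq_j\lambda_j$ for some linear forms $\lambda_j$. ∎

*Proof of Lemma 3.6.* Let $M$ be the block-diagonal matrix with blocks $M_i$. All matrices in the first step have this block structure. Let $g\neq0$ be a multiple of $\det M$ with $\underline C(g)=T$.

**Step 1: reducing to a product of pivots.** Every $M$ near $I$ factors as $LDU$, with $L$ and $U$ unitriangular and $D=D(M)$ diagonal. Expand
$$g(LDU)=\sum_\alpha g_\alpha(L,U)\,D^\alpha ,$$
where $D^\alpha=\prod_jD_{jj}^{\alpha_j}$ and every listed $g_\alpha$ is nonzero. Since $\det(LDU)=\prod_jD_{jj}$ divides the left side, all exponents $\alpha_j$ are at least $1$.

Choose integers $w_1<w_2<\cdots$ such that the values $w\cdot\alpha$ are distinct. Fix the $\alpha$ with the smallest value, and choose $L_0,U_0$ with $g_\alpha(L_0,U_0)\ne0$. Put $\Lambda=\operatorname{diag}(t^{w_j})$. Then
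$$\Lambda M\Lambda=(\Lambda L\Lambda^{-1})(\Lambda^2D)(\Lambda^{-1}U\Lambda),$$
and the two outer factors tend to $I$ as $t\to0$. Therefore, for $M$ near $I$,
$$t^{-2w\cdot\alpha}\,g(L_0\Lambda M\Lambda U_0)\ \longrightarrow\ g_\alpha(L_0,U_0)\,D(M)^\alpha .$$
The polynomials on the left have bounded degree, so they converge coefficientwise. Thus $D(M)^\alpha$ is a polynomial with $\underline C\le T$.

**Step 2: extracting matrix products.** Substitute
$$M_i=\begin{pmatrix}I&X_i&0\\0&I&Y_i\\Z_i&0&I\end{pmatrix}.$$
The first $2m_i$ pivots of this block equal $1$. The remaining pivots are those of the Schur complement $I+Z_iX_iY_i$. The $j$th of these is $1+(Z_iX_iY_i)_{jj}$ plus terms of degree at least six.

The cubic part of $D(M)^\alpha$ is therefore $\sum_i\operatorname{tr}(\Delta_iZ_iX_iY_i)$. Here $\Delta_i$ is a diagonal matrix of exponents $\alpha_j\ge1$, so it can be absorbed into $Z_i$.

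The trilinear part of a product of three linear forms has rank at most six. By Claim 4.1 and a passage to the limit, $\sum_i\operatorname{tr}(Z_iX_iY_i)$ has border rank at most $6T$. Theorem 2.7 completes the proof. ∎

## 5 Dense Matrices in Grids

We first show that the tree polynomial of a grid degenerates to a dense determinant. This is in the spirit of the fact that well-connected planar networks realize an open set of response matrices [CIM98]. We need an affine degeneration, which the wave equation provides.

**Lemma 5.1.** *Let $G$ be the grid on $\{0,\dots,N\}^2$. There are weights $w^0$ and a linear map $S\mapsto w(S)$, defined on symmetric $N\times N$ matrices, such that*
$$\tau_G\big(w^0+t\,w(S)\big)=\kappa\,t^N\det S+O(t^{N+1})$$
*for a constant $\kappa\ne0$.*

*Proof.* Let $P$ be the Laplacian of the path on $\{0,\dots,N\}$, and let $D=\operatorname{diag}(\frac12,1,\dots,1,\frac12)$. Give the edge from $(i,j)$ to $(i+1,j)$ weight $D_{jj}$. Give the edge from $(i,j)$ to $(i,j+1)$ weight $-D_{ii}$. With $Q=D^{-1}P$, these weights $w^0$ satisfy
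$$L_{w^0}=P\otimes D-D\otimes P=(D\otimes D)(Q\otimes I-I\otimes Q).$$

The matrix $Q$ is the negative second difference on even $2N$-periodic sequences. Its eigenvalues $2-2\cos(\pi a/N)$, for $0\le a\le N$, are distinct. So the kernel of $L_{w^0}$ has dimension $N+1$.

For every even $2N$-periodic sequence $\varphi$, the function
$$\psi(i,j)=\varphi(i+j)+\varphi(i-j)$$
lies in the kernel. Since $\psi(i,0)=2\varphi(i)$, these functions form the whole kernel. Modulo constants, it has the coordinates $x_s=\varphi(s+1)-\varphi(s)$ for $0\le s<N$.

Take any $0\le s'\le s<N$.

- If $s-s'$ is even, put $i=(s+s')/2$ and $j=(s-s')/2$. Then $\psi(i+1,j)-\psi(i,j)=x_s+x_{s'}$.
- If $s-s'$ is odd, put $i=(s+s'+1)/2$ and $j=(s-s'-1)/2$. Then $\psi(i,j+1)-\psi(i,j)=x_s-x_{s'}$.

The squares of these differences span all quadratic forms in $x$. We can therefore choose $w(S)$ linear in $S$ so that $L_{w(S)}$ restricts to $x^\top Sx$ on the kernel.

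Up to a constant, $\tau_G(w)$ is the determinant of the form $L_w$ modulo constant vectors. Use a basis adapted to the kernel of $L_{w^0}$ and a complement of it. The form $L_{w^0}$ is nondegenerate on the complement, and expanding the determinant gives the claim. ∎

*Proof of Lemma 3.7.* Take a family of grid minors that attains $\Gamma(G)$. Those with $\ell_i\le12$ contribute at most $12\sum_i\ell_i^2\le12n$, because $\omega\le3$. Discard them.

Represent each remaining minor by a subgraph $G_i$, consisting of a tree on each branch set and one edge for each grid edge. Starting from $\bigcup_iG_i$ and the other vertices of $G$, add edges between different components until the graph is connected. The added edges are bridges.

Give the bridges weight $1$, the edges within branch sets weight $1/t$, and all unused edges weight $0$. The lowest coefficient of $\tau_G$ in $t$ is then the product of the tree polynomials of the grids.

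Apply Lemma 5.1 to every grid, with $N=\ell_i-1$. Put $m_i=\lfloor(\ell_i-1)/6\rfloor$, so that $m_i\ge2$ and $\ell_i\le9m_i$. Substitute
$$S_i=\begin{pmatrix}0&M_i\\M_i^\top&0\end{pmatrix}\oplus I$$
with $M_i$ of order $3m_i$. The result is a nonzero constant times $\prod_i(\det M_i)^2$. Lemmas 2.6 and 3.6 give $\mu(\tau_G)\ge\frac16\sum_i(\ell_i/9)^\omega$. ∎

## 6 A Hard Well-Shaped Truss

We prove Lemma 3.8. The construction stores a dense matrix in the kinks of a slightly perturbed square net. It is related to the braced grids of Bolker and Crapo [BC79].

### 6.1 The Net

Start in the plane with the lattice points $(j,i)$, where $-1\le i,j\le m+2$. A point is *inner* if $1\le i,j\le m$. The unit squares with no inner corner form a ring. Triangulate them and call the result the *frame*.

Move each inner point to $(j,\,i+y_{ij})$, where $|y_{ij}|<\rho$ for a small absolute constant $\rho$. Put $Y=(y_{ij})$ and $y_{i0}=y_{i,m+1}=0$. Add two kinds of paths of bars:

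- for $1\le i\le m$, the *cable* through $(0,i),(1,i),\dots,(m+1,i)$;
- for $1\le j\le m$, the *rod* through $(j,1),\dots,(j,m)$.

Give every bar the coefficient $\gamma_{ab}=\|p_a-p_b\|^3$. The entries of the stiffness matrix $A(Y)$ are then quadratic in $Y$.

The load $f$ is a unit upward force at the point labeled $(1,1)$, together with a unit downward force at $(1,0)$. The two forces are collinear, so $f$ is orthogonal to rigid motions.

Let $z$ be a displacement of zero energy. After subtracting a rigid motion, it vanishes on the frame. Each rod is exactly vertical, so the vertical displacement along rod $j$ is a constant $v_j$. Put $v_0=v_{m+1}=0$, and let $h_{ij}$ be the horizontal displacements. The bars of cable $i$ impose
$$(h_{i,j+1}-h_{ij})+(y_{i,j+1}-y_{ij})(v_{j+1}-v_j)=0,\qquad 0\le j\le m.$$

Since $h_{i0}=h_{i,m+1}=0$, these equations are solvable exactly when
$$\sum_{j=1}^m(2y_{ij}-y_{i,j-1}-y_{i,j+1})\,v_j=0 .$$
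Together the cables impose $YJv=0$, where $J$ is the invertible tridiagonal matrix with entries $-1,2,-1$. Also $f^\top z=v_1$.

Let $\Omega$ be the set of nonsingular $Y$ with entries in $(-\rho,\rho)$. For $Y\in\Omega$ we get $v=0$. So $f\in\operatorname{im}A(Y)$, and the compliance $c(Y)$ is finite and positive.

Let $\Sigma$ be the set of $Y$ with entries in $(-\rho,\rho)$ for which the first column of $YJ$ is a combination of the others. It is Zariski dense in $\{\det Y=0\}$. For $Y^*\in\Sigma$ there is a $z$ with $z^\top A(Y^*)z=0$ and $f^\top z=1$. By (1),
$$c(Y)\ \ge\ \frac1{z^\top A(Y)z}\ \longrightarrow\ \infty\qquad\text{as }Y\to Y^*.$$

For $d=3$, multiply the frame by $[0,1]$ and use the standard triangulation of each cube into six tetrahedra. Keep the cables and rods in the plane $x_3=0$. They constrain only the first two components of a displacement, so the analysis is unchanged.

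### 6.2 Two Ways to Make a Mesh

**Hinges.** Make each cable or rod bar an edge of its own simplex, by adding $d-1$ new vertices. Place them at distance $1/4$ from the midpoint of the unperturbed bar, one in each perpendicular coordinate direction.

When $Y=0$, each new simplex lies in a double cone of half-angle $\arctan(1/2)<\pi/4$ around its bar. So the new simplices meet each other and the frame only at shared lattice points, and at positive angles. For small $\rho$ we obtain an edge-simple truss, with $\gamma_{ab}=\|p_a-p_b\|^3$ on all bars.

A zero-energy displacement of the net extends to each new simplex by a rigid motion. Conversely, a zero-energy displacement of the truss restricts to one of the net. The argument of Section 6.1 therefore applies. This family does not depend on $\delta$.

**Weak bars.** Instead, take the standard triangulation of the whole square $[-1,m+2]^2$, or of its product with $[0,1]$. Move the inner points as before. For small $\rho$ the mesh is convex and stiffly-connected, with bounded lengths and aspect ratios.

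Keep the coefficients on the frame, cables and rods. Give every other bar the coefficient $\delta\|p_a-p_b\|^3$. By (1), the compliance increases to $c(Y)$ as $\delta$ decreases to $0$.

In both families the input is computed from $(Y,\delta)$ in $O(m^2)$ operations. ∎

## 7 Constructing the Coarse Space

We prove Lemma 3.9. We treat each connected component separately, so the truss has diameter $O(n)$. Distances in this section use the $\ell_\infty$ norm.

Identify a displacement with its piecewise linear interpolant. On a well-shaped simplex, the edge elongations determine the strain, with constants that depend only on the shape bounds. Edge-simplicity therefore gives
$$u^\top Au=\Theta\Big(\int|\varepsilon(u)|^2\Big).$$
For a set $\mathcal S$ of simplices and a scale $s$, define
$$\|u\|_{\mathcal S,s}^2=\sum_{\sigma\in\mathcal S}\Big(\sum_{ab\subset\sigma}|u_a-u_b|^2+s^{-2}\sum_{a\in\sigma}|u_a|^2\Big).$$
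The matrix of this form is SDD. The form is within constant factors of $\int|\nabla u|^2+s^{-2}|u|^2$, taken over $\mathcal S$.

### 7.1 Patches

Choose a vertex $o_i$ of each piece $\mathcal T_i$, and let $R_i$ be the largest distance from $o_i$ within that piece. Let $s_0$ be a constant that is at least 16 times the longest edge.

Start with a cube of side $s_02^j=O(n)$ that contains the truss. Split a cube $Q$ of side $s_Q>s_0$ into $2^d$ equal cubes whenever its concentric dilate $5Q$ contains some $o_i$ with $R_i\le s_Q$. Each piece causes $O(1)$ splits per level, so there are $O(k\log n)$ leaves.

Every leaf within distance $s_Q/2$ of a leaf $Q$ has side at least $s_Q/2$. Otherwise its parent $Q'$ would have side at most $s_Q/2$ and would satisfy $5Q'\subseteq5Q$. The point that split $Q'$ would then also split $Q$.

Let $Q^+$ and $Q^{++}$ be the neighborhoods of a leaf $Q$ of radii $s_Q/8$ and $s_Q/4$. It follows that two intersecting sets $Q^{++}$ have comparable sizes, and that each intersects $O(1)$ others.

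Suppose $\mathcal T_i$ meets $Q^+$ at a point $x$. Then $R_i=\Omega(s_Q)$, because either $s_Q=s_0$ or the failure to split $Q$ forces $R_i>s_Q$. Shrink $\mathcal T_i$ towards $x$ by the factor $\min(1,\,s_Q/(16R_i))$. The image lies in the convex set $\mathcal T_i\cap Q^{++}$, which therefore contains a ball of radius $\Omega(s_Q)$. Since the pieces have disjoint interiors, only $O(1)$ of them meet $Q^+$.

Let $\mathcal S_Q$ be the set of simplices contained in $Q^+$, and let $\mathcal S_{Q,i}$ be those in piece $i$. Put
$$\psi_Q(x)=\max\big(0,\ 1-16\operatorname{dist}(x,Q)/s_Q\big),\qquad\chi_Q=\psi_Q\Big/\sum_{Q'}\psi_{Q'} .$$
On the root cube, the functions $\chi_Q$ sum to $1$ and are $O(1/s_Q)$-Lipschitz. Every simplex with a vertex where $\chi_Q>0$ belongs to $\mathcal S_Q$.

Define $B$ by $\|u\|_B^2=\sum_Q\|u\|_{\mathcal S_Q,s_Q}^2$. Every simplex lies in at least one and at most $O(1)$ patches. This gives property 1 and the sparsity of $B$.

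### 7.2 Local Basis Vectors

Fix $Q$. Let $r=(r_i)$ assign a rigid motion to each piece present in $\mathcal S_Q$. These tuples form a space of dimension $O(1)$. For a displacement $v$ of the patch, put
$$J_Q(v,r)=\sum_i\|v-r_i\|^2_{\mathcal S_{Q,i},\,s_Q}.$$

**Claim 7.1.** *In time $\widetilde O(|\mathcal S_Q|)$ we can compute, with high probability, a linear map $E_Q$ such that $J_Q(E_Qr,r)\le2\min_vJ_Q(v,r)$ for all $r$.*

*Proof.* Let $v^*$ be the minimizer and $J^*$ the minimum. Then $J_Q(v,r)=J^*+\|v-v^*\|^2_{\mathcal S_Q,s_Q}$, and $v^*$ solves an SDD system.

Define $v^0$ at each vertex by evaluating $r_i$ there, for one fixed piece $i$ whose simplices in the patch contain that vertex. The terms of $J_Q(v^*,r)$ with weight $s_Q^{-2}$ give $\|v^0-v^*\|_2^2\le s_Q^2J^*$. Degrees are bounded, so $\|v^0-v^*\|^2_{\mathcal S_Q,s_Q}=O(n^2)J^*$.

Starting from $v^0$, take $O(\log n)$ Richardson steps with one operator from Theorem 2.5. This reduces the squared error to at most $J^*$. The result is linear in $r$, so it suffices to compute it for a basis. ∎

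The columns of $\Phi$ are the vertexwise products $\chi_Q\cdot E_Qr$, where $Q$ ranges over the leaves and $r$ over a basis. There are $O(k\log n)$ columns and $O(n)$ nonzeros. The construction takes time $\widetilde O(n)$.

### 7.3 The Decomposition

Fix $u$. Theorem 2.1, applied to each set $\mathcal T_i\cap Q^{++}$, gives a tuple $r^Q$ with
$$J_Q(u,r^Q)=O\Big(\int_{Q^{++}}|\varepsilon(u)|^2\Big),$$
where the integral is over the part of the truss in $Q^{++}$. Put $w_Q=u-E_Qr^Q$ on the patch. Then
$$\|w_Q\|^2_{\mathcal S_Q,s_Q}\le2J_Q(u,r^Q)+2J_Q(E_Qr^Q,r^Q)\le6J_Q(u,r^Q).$$

Let $w=\sum_Q\chi_Qw_Q$. Then $u-w=\sum_Q\chi_QE_Qr^Q$ lies in the image of $\Phi$. Across an edge $ab$ of the patch, the product $\chi_Qw_Q$ changes by at most
$$|(w_Q)_a-(w_Q)_b|+O(1/s_Q)\,|(w_Q)_b| .$$
The patches have bounded overlap, and overlapping patches have comparable sizes. Hence
$$\|w\|_B^2=O\Big(\sum_Q\|w_Q\|^2_{\mathcal S_Q,s_Q}\Big)=O(u^\top Au),$$
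which is property 2.

Columns from two leaves interact in $A_0$ only if their sets $Q^+$ intersect. So $A_0$ has bounded degree and can be formed in time $O(n)$. The balls inscribed in the leaves have disjoint interiors. For interacting leaves, each ball meets a constant dilate of the other. Applying Theorem 2.3(4) recursively, with the $O(1)$ columns of each leaf kept together, gives property 3. ∎

## 8 Nested Dissection

We prove Lemma 3.10, adapting the analyses of [LRT79, GT87]. Let $\partial U$ be the set of vertices outside a region $U$ that are adjacent to it. Each of them lies in the separator of a proper ancestor of $U$.

Process the regions from the leaves upward. At $U$, assemble a dense matrix on $S_U\cup\partial U$ from the original entries and the updates of the children. Eliminate $S_U$, and pass the update on $\partial U$ to the parent.

Put $f_U=|S_U|+|\partial U|$. Recursive block $LDL^\top$ factorization performs this elimination in time $O(f_U^{\omega+\eta})$. Zero pivots can be skipped, because in a positive semidefinite matrix their rows vanish. Passing the update costs $O(f_U^2)$, and so does each later use of these factors. The operator $L^{-\top}D^\dagger L^{-1}$ is a symmetric generalized inverse.

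It remains to show that, for fixed $\beta\ge2$,
$$\sum_Uf_U^\beta=\widetilde O\Big(\sum_U|S_U|^\beta\Big).\tag{2}$$

Fix a region $W$, and let $\mathcal U$ be the set of its proper descendants at one given depth. Put $d_U=|\partial U\cap S_W|$. We claim that
$$\sum_{U\in\mathcal U}d_U^\beta=O\big(|S_W|^\beta+|\mathcal U|\big).\tag{3}$$

If $G$ has bounded degree, then $\sum_U d_U=O(|S_W|)$, and (3) follows.

Suppose instead that $G$ is $H$-minor-free, and let $b$ bound the ratio of edges to vertices in such graphs. Regions with $d_U<2b$ contribute $O(|\mathcal U|)$. Contract each of the other regions to a vertex. Together with $S_W$ they form a bipartite minor of $G$. If it has $e$ edges, then there are at most $e/(2b)$ contracted regions. So $e\le e/2+b|S_W|$, and $e\le2b|S_W|$. This proves (3).

Each region has $O(\log n)$ ancestors, so
$$f_U^\beta=\widetilde O\Big(|S_U|^\beta+\sum_{W}|\partial U\cap S_W|^\beta\Big),$$
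where $W$ ranges over the proper ancestors of $U$. Sum over $U$, and apply (3) for each $W$ and each depth. The separators are nonempty, so the number of regions is at most $\sum_U|S_U|^\beta$. This gives (2). ∎

## References

- [AF22] R. Andrews, M. Forbes. Ideals, determinants, and straightening: proving and using lower bounds for polynomial ideals. STOC 2022.
- [AG78] O. Axelsson, I. Gustafsson. Iterative methods for the solution of the Navier equations of elasticity. *Comput. Methods Appl. Mech. Engrg.* 15, 1978.
- [AKR93] A. Agrawal, P. Klein, R. Ravi. Cutting down on fill using nested dissection: provably good elimination orderings. In *Graph Theory and Sparse Matrix Computation*, 1993.
- [And22] R. Andrews. On matrix multiplication and polynomial identity testing. FOCS 2022. arXiv:2208.01078.
- [Aug26] Y. Augenstein. Maxwell's equations are universal for sparse linear algebra. arXiv:2610.38913.
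- [BC79] E. Bolker, H. Crapo. Bracing rectangular frameworks I. *SIAM J. Appl. Math.* 36, 1979.
- [BGS21] A. Bernstein, M. Probst Gutenberg, T. Saranurak. Deterministic decremental SSSP and approximate min-cost flow in almost-linear time. FOCS 2021.
- [BKL91] P. Bürgisser, M. Karpinski, T. Lickteig. Some computational problems in linear algebra as hard as matrix multiplication. *Comput. Complexity* 1, 1991.
- [BL11] I. Babuška, R. Lipton. Optimal local approximation spaces for generalized finite element methods with application to multiscale problems. *Multiscale Model. Simul.* 9, 2011.
- [BV21] M. Bafna, N. Vyas. Optimal fine-grained hardness of approximation of linear equations. arXiv:2106.13210.
- [CIM98] E. Curtis, D. Ingerman, J. Morrow. Circular planar graphs and resistor networks. *Linear Algebra Appl.* 283, 1998.
- [CMZ26] L. Chen, Y. Mao, G. Zhang. Refuting the set cover conjecture via decision sparsification. arXiv:2612.05587.
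- [DH08] E. Demaine, M. Hajiaghayi. Linearity of grid minors in treewidth with applications through bidimensionality. *Combinatorica* 28, 2008.
- [DS07] S. Daitch, D. Spielman. Support-graph preconditioners for 2-dimensional trusses. arXiv:cs/0703119.
- [Geo73] A. George. Nested dissection of a regular finite element mesh. *SIAM J. Numer. Anal.* 10, 1973.
- [GT87] J. Gilbert, R. Tarjan. The analysis of a nested dissection algorithm. *Numer. Math.* 50, 1987.
- [HMR73] A. Hoffman, M. Martin, D. Rose. Complexity bounds for regular finite difference and finite element grids. *SIAM J. Numer. Anal.* 10, 1973.
- [KO88] V. Kondratiev, O. Oleinik. Boundary-value problems for the system of elasticity theory in unbounded domains. Korn's inequalities. *Russian Math. Surveys* 43, 1988.
- [KPSZ18] R. Kyng, R. Peng, R. Schwieterman, P. Zhang. Incomplete nested dissection. STOC 2018. arXiv:1805.09442.
- [KS16] R. Kyng, S. Sachdeva. Approximate Gaussian elimination for Laplacians: fast, sparse, and simple. FOCS 2016.
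- [KZ17] R. Kyng, P. Zhang. Hardness results for structured linear systems. FOCS 2017.
- [LRT79] R. Lipton, D. Rose, R. Tarjan. Generalized nested dissection. *SIAM J. Numer. Anal.* 16, 1979.
- [Mad67] W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. *Math. Ann.* 174, 1967.
- [MT90] G. Miller, W. Thurston. Separators in two and three dimensions. STOC 1990.
- [MTTV98] G. Miller, S.-H. Teng, W. Thurston, S. Vavasis. Geometric separators for finite-element meshes. *SIAM J. Sci. Comput.* 19, 1998.
- [Ope26] OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, October 2026.
- [Sch81] A. Schönhage. Partial and total matrix multiplication. *SIAM J. Comput.* 10, 1981.
- [SDH+14] N. Spillane, V. Dolean, P. Hauret, F. Nataf, C. Pechstein, R. Scheichl. Abstract robust coarse spaces for systems of PDEs via generalized eigenproblems in the overlaps. *Numer. Math.* 126, 2014.
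- [ST14] D. Spielman, S.-H. Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. *SIAM J. Matrix Anal. Appl.* 35, 2014.
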